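# A short proof of the Heusener–Muñoz–Porti theorem on the SL(3,ℂ)-character variety of the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heusener, Muñoz and Porti found the five components of the SL(3,ℂ)-character variety of the figure-eight knot, with their equations and singular points. Their proof uses computer algebra and deformation theory. We prove the whole theorem by hand. The main step identifies the normalization of the distinguished component with the surface $p+q=\bar p\bar q,\ \bar p+\bar q=pq$ in $\mathbb C^4$.

## 1. Introduction

Let
$$\Gamma=\langle S,T\mid ST^{-1}S^{-1}TS=TST^{-1}S^{-1}T\rangle$$
be the group of the figure-eight knot, and let $X=X(\Gamma,\mathrm{SL}(3,\mathbb C))$. We use the same letter for an element of $\Gamma$ and for its image under a representation. The functions
$$y=\operatorname{tr}S,\qquad z=\operatorname{tr}ST,\qquad \alpha=\operatorname{tr}[S,T],\qquad \beta=\operatorname{tr}S^{-1}T,$$
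together with the traces $\bar y,\bar z,\bar\alpha,\bar\beta$ of the inverse elements, embed $X$ in $\mathbb C^8$ with coordinates $(y,\bar y,z,\bar z,\alpha,\bar\alpha,\beta,\bar\beta)$. A bar never means complex conjugation. We write $[A,B]=ABA^{-1}B^{-1}$; the theorem is symmetric in $\alpha,\bar\alpha$, so this convention does not affect it. Algebraic sets carry their reduced structure.

A cube root of unity $\omega\in\mu_3$ acts by $(S,T)\mapsto(\omega S,\omega T)$. This sends $(y,\bar y,z,\bar z)$ to $(\omega y,\omega^2\bar y,\omega^2z,\omega\bar z)$ and fixes the other coordinates.

**Theorem 1** (Heusener–Muñoz–Porti [HMP, Theorem 1.2]). *The variety $X$ has exactly five irreducible components.*

1. *The component $X_{\rm TR}$ of totally reducible characters is*
$$\alpha=\bar\alpha=\beta=\bar\beta=3,\qquad z=y^2-2\bar y,\qquad \bar z=\bar y^2-2y.$$
*It is isomorphic to $\mathbb C^2$.*

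2. *The component $X_{\rm PR}$, the closure of the set of partially reducible characters, is the image of the smooth surface*
$$\mathcal P=\Big\{(v,w,x_1)\in\mathbb C\times\mathbb C^*\times(\mathbb C\setminus\{1\}) : \tfrac{x_1^2+x_1-1}{x_1-1}\,w=v^2\Big\}$$
*under the map $\Phi$ given by*
$$\alpha=\bar\alpha=x_1+1,\qquad \beta=\bar\beta=\tfrac{x_1}{x_1-1}+1,$$
$$y=v+\tfrac1w,\qquad \bar y=w+\tfrac vw,\qquad z=w\alpha+\tfrac1{w^2},\qquad \bar z=\tfrac\alpha w+w^2.$$
*Its singular locus is $\mu_3\cdot(4,4,8,8,3,3,3,3)$.*

3. *The distinguished component $V_0$ is given by $\alpha=\bar\alpha$, $\beta=\bar\beta$ and*
$$\begin{aligned}
y\bar y&=(\alpha+1)(\beta+1),\\
z\bar z&=2\alpha^2\beta+\alpha^2+1,\\
yz+\bar y\bar z&=\alpha^2\beta+3\alpha\beta+3\alpha+1,\\
y^3+\bar y^3&=\alpha^2\beta+\alpha\beta^2+6\alpha\beta+3\alpha+3\beta+2,\\
y^2\bar z+\bar y^2z&=\alpha^2\beta^2+4\alpha^2\beta+2\alpha^2+4\alpha\beta+2\alpha+2\beta+1,\\
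y\bar z^2+\bar yz^2&=\alpha^3\beta^2+\alpha^3\beta+4\alpha^2\beta+3\alpha^2+5\alpha\beta+3\alpha-1,\\
z^3+\bar z^3&=\alpha^4\beta^2+10\alpha^2\beta+9\alpha^2-2\alpha^3-2.
\end{aligned}$$

4. *The component $V_1$ is given by $\alpha=\bar\alpha=1$, $z=\bar y$, $\bar z=y$ and*
$$y\bar y=\beta+\bar\beta+2,\qquad y^3+\bar y^3=\beta\bar\beta+5\beta+5\bar\beta+5.$$

5. *The component $V_2$ is given by $\beta=\bar\beta=1$, $z=y^2-\bar y$, $\bar z=\bar y^2-y$ and*
$$y\bar y=\alpha+\bar\alpha+2,\qquad y^3+\bar y^3=\alpha\bar\alpha+5\alpha+5\bar\alpha+5.$$

*Irreducible characters are dense in each $V_i$, and the singular locus of each $V_i$ is $\mu_3\cdot(2,2,2,2,1,1,1,1)$.*

Here *totally reducible* means a sum of three one-dimensional representations. *Partially reducible* means a sum of two irreducible representations, of dimensions two and one. From now on $X_{\rm TR}$, $X_{\rm PR}=\Phi(\mathcal P)$ and the $V_i$ denote the subsets of $\mathbb C^8$ defined by the formulas above.

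### Previous work

The proof in [HMP] restricts characters to the group of the fibre and then solves for the matrix of the monodromy by computer. Entries of that matrix fill several lines each and involve the square root of a discriminant. Smoothness is proved with twisted cohomology and with deformation theorems for reducible and metabelian representations.

Independently, Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite [FGKRT] obtained the three components of irreducible representations by Gröbner basis computations with the gluing equations of an ideal triangulation. They also gave explicit matrices. Chen [C] later developed a general trace method for irreducible characters of two-generator groups. I know of no earlier proof of Theorem 1 by hand.

### What is new

The contribution is a short proof of all of Theorem 1. It uses no machine computation and no cohomology, and it does not need Lawton's explicit sextic relation between traces. It also gives the following description of $V_0$, which to my knowledge is new.

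**Theorem 2.** *The set*
$$Y=\{(p,q,\bar p,\bar q)\in\mathbb C^4 : p+q=\bar p\bar q,\ \ \bar p+\bar q=pq\}$$
*is a smooth irreducible surface. The map $\Psi$ given by*
$$y=p+q,\qquad \bar y=\bar p+\bar q,\qquad z=p^2+2\bar p,\qquad \bar z=\bar p^2+2p,$$
$$\alpha=\bar\alpha=p\bar p-1,\qquad \beta=\bar\beta=q\bar q-1$$
*is a finite surjection $Y\to V_0$. It is an isomorphism away from the three points $\mu_3\cdot(2,2,2,2,1,1,1,1)$, each of which has two preimages. The point $\Psi(p,q,\bar p,\bar q)$ is the character of the representation*
$$S=\begin{pmatrix}0&0&1\\1&0&-\bar y\\0&1&y\end{pmatrix},\qquad T=JSJ,\qquad\text{where}\quad J=\begin{pmatrix}1&0&0\\-\bar q&-1&-q\\0&0&1\end{pmatrix}.$$

The proof separates two cases for irreducible representations. If $\alpha=\bar\alpha$ and $\beta=\bar\beta$, then a reflection exchanges $S$ and $T$, and evaluating the relation of $\Gamma$ on a single vector gives the two equations of $Y$ (§3–4). Otherwise, two trace identities force the representation to factor through the $(3,3,4)$ triangle group (§5). Reducible characters are treated in §6.

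Several ingredients have precedents. Adjoining an involution that exchanges the generators is a classical device for SL(2,ℂ). Chen [C] showed that the case $\operatorname{tr}[A,B]\ne\operatorname{tr}[B,A]$ simplifies when one takes traces against a word minus its reverse; Lemma 5 is an instance of this. The link between $V_1,V_2$ and the triangle group appears in [HMP], as does the automorphism $h$ of §5, which goes back to Magnus.

## 2. Preliminaries

We quote three general facts, none of which concerns knots.

**(A)** Every character is the character of a semisimple representation, unique up to conjugation [LM, Theorem 1.28].

**(B)** The conjugation-invariant regular functions of a pair $A,B\in\mathrm{SL}(3,\mathbb C)$ are generated by the eight traces of $A^{\pm1},B^{\pm1},(AB)^{\pm1},(A^{-1}B)^{\pm1}$ and the trace of $[A,B]$. The first eight traces can be prescribed arbitrarily [L, §4].

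**(C)** For $A,B\in\mathrm{SL}(2,\mathbb C)$, the traces $r,s,t$ of $A,B,AB$ can be prescribed arbitrarily. Moreover $\operatorname{tr}A^{-1}B=rs-t$ and $\operatorname{tr}[A,B]=r^2+s^2+t^2-rst-2$ (Fricke–Vogt; see [G]).

Since $S$ and $T$ are conjugate in $\Gamma$, fact (B) gives the embedding $X\subset\mathbb C^8$. We also use the Cayley–Hamilton identity
$$A^2=(\operatorname{tr}A)\,A-\operatorname{tr}A^{-1}+A^{-1},\qquad A\in \mathrm{SL}(3,\mathbb C),$$
and the following standard lemma.

**Lemma 3.** *Let $Z$ be a smooth irreducible surface, and let $f:Z\to\mathbb C^n$ be finite and birational onto its image. Then $f(Z)$ is a closed irreducible surface. A point of $f(Z)$ with more than one preimage is singular. A point with a single preimage, at which $df$ is injective, is smooth.*

*Proof.* Finite maps are closed and preserve dimension. The map $Z\to f(Z)$ is the normalization, so it is an isomorphism over the smooth locus. In the last case, properness shows that near the point, $f(Z)$ is the image of a small neighbourhood of the preimage. This image is a complex submanifold. ∎

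**Two forms of the relation.** The defining relator of $\Gamma$ is $TST^{-1}S^{-1}TS^{-1}T^{-1}\cdot STS^{-1}$. Moving its last three letters to the front gives the equivalent relation
$$STS^{-1}TS=TST^{-1}ST. \tag{1}$$
In particular, exchanging $S$ and $T$ is an automorphism of $\Gamma$.

Put $b=S^{-1}T$ and $k=b^{-1}S$, so that $S=bk$ and $T=Sb$. Then (1) becomes $Sb^2S=bSb^{-1}Sb$, that is,
$$kb^3k=bk^2b. \tag{2}$$
This is the SnapPea presentation used in [FGKRT]. The element $[S,T]$ is conjugate to $[S,b]$, hence to $[k,b]$. Therefore
$$\alpha=\operatorname{tr}[k,b],\qquad\bar\alpha=\operatorname{tr}[b,k],\qquad\beta=\operatorname{tr}b,\qquad\bar\beta=\operatorname{tr}b^{-1}.$$

## 3. The case $\alpha=\bar\alpha$, $\beta=\bar\beta$

A *reflection* is a matrix $J=1-e\varphi$, where $e$ is a column vector and $\varphi$ is a row vector with $\varphi e=2$.

Suppose that $(S,T)$ is an irreducible representation with $\alpha=\bar\alpha$ and $\beta=\bar\beta$. The representation $(T,S)$ has the same eight coordinates. By (A), some matrix $J$ conjugates $(S,T)$ to $(T,S)$. By Schur's lemma $J^2$ is scalar, so we may rescale to get $J^2=1$. Since $S\ne T$, we have $J\neq\pm1$, so one of $\pm J$ is a reflection. Thus **$T=JSJ$ for a reflection $J$.**

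**Proposition 4.** *Let $S\in\mathrm{SL}(3,\mathbb C)$, let $J=1-e\varphi$ be any reflection, and let $T=JSJ$. Put*
$$q=\varphi Se,\qquad \bar q=\varphi S^{-1}e,\qquad p=\operatorname{tr}SJ=y-q,\qquad \bar p=\operatorname{tr}S^{-1}J=\bar y-\bar q.$$

*(a) If $(S,T)$ is irreducible and satisfies (1), then $(p,q,\bar p,\bar q)\in Y$.*

*(b) If $(p,q,\bar p,\bar q)\in Y$, then $(S,T)$ satisfies (1) and has character $\Psi(p,q,\bar p,\bar q)$.*

*Proof.* Relation (1) says that $U=STS^{-1}TS$ commutes with $J$. Write
$$e_n=S^ne,\qquad \delta=y-\bar p\bar q,\qquad \bar\delta=\bar y-pq,$$
so that $Y$ is defined by $\delta=\bar\delta=0$. By Cayley–Hamilton,
$$SJSe=e_2-qe_1=pe_1-\bar ye+e_{-1},\qquad \varphi SJSe=pq-2\bar y+\bar q=-(\bar p+\bar\delta). \tag{3}$$
Applying $J$ gives two expressions for the same vector:
$$TSe=e_2-qe_1+(\bar p+\bar\delta)e=pe_1-(\bar q-\bar\delta)e+e_{-1}.$$
Apply $S^{-1}$ to the first expression. In the second, replace $S$ by $S^{-1}$ throughout, which exchanges barred and unbarred letters. We obtain
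$$\begin{aligned}S^{-1}TSe&=e_1-qe+(\bar p+\bar\delta)e_{-1},\\ T^{-1}S^{-1}e&=e_1-(q-\delta)e+\bar p\,e_{-1}.\end{aligned}\tag{4}$$
The matrix $ST$ sends these two vectors to $Ue$ and $e$ respectively.

(a) The span of $e_{-1},e,e_1$ is invariant under $S$ and $J$, so by irreducibility these vectors form a basis. Since $U$ commutes with $J$, it preserves the line $\mathbb Ce$. Hence the two vectors in (4) are proportional, which forces $\delta=\bar\delta=0$.

(b) Now (4) gives $Ue=e$. The transposed pair $(S^t,J^t)$ has the same parameters, and the word $U$ is a palindrome, so also $\varphi U=\varphi$. Hence $U$ commutes with $e\varphi$, and (1) holds.

It remains to compute the coordinates. For any invertible $g$,
$$\operatorname{tr}[g,J]^{\pm1}=3-2-2+(\varphi ge)(\varphi g^{-1}e).$$
Taking $g=S^{-1}$ gives $\beta=\bar\beta=q\bar q-1$. For $g=SJS$ we have $[g,J]=[S,T]$, so (3) and its barred version give $\alpha=\bar\alpha=p\bar p-1$. Finally, $M=SJ$ satisfies $M^2=ST$ and $\det M=-1$. Therefore
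$$z=\operatorname{tr}M^2=(\operatorname{tr}M)^2+2\operatorname{tr}M^{-1}=p^2+2\bar p,$$
and likewise $\bar z=\bar p^2+2p$. ∎

The matrices of Theorem 2 realize any given parameters, with $e=(0,1,0)^t$ and $\varphi=(\bar q,2,q)$. We have proved:

> **(I)** $\Psi(Y)\subset X$, and $\Psi(Y)$ contains every irreducible character with $\alpha=\bar\alpha$ and $\beta=\bar\beta$.

## 4. The component $V_0$: proof of Theorem 2

Every identity on $Y$ remains true when barred and unbarred letters are exchanged.

**Step 1: $\Psi(Y)\subset V_0$.** On $Y$ we have $y\bar y=\bar p\bar q\cdot pq=(\alpha+1)(\beta+1)$, which is the first of the seven equations. Since also $y\bar y=(p+q)(\bar p+\bar q)$, we get
$$p\bar p=\alpha+1,\qquad q\bar q=\beta+1,\qquad p\bar q+\bar pq=\alpha\beta-1. \tag{5}$$
Next, $\alpha\bar q=p\,\bar p\bar q-\bar q=p(p+q)-\bar q=p^2+\bar p$. The same calculation applies with $p$ and $q$ exchanged, so
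$$p^2=\alpha\bar q-\bar p,\qquad q^2=\beta\bar p-\bar q. \tag{6}$$
Consequently
$$y=p+q,\qquad \bar z=p+\alpha q,\qquad \bar y=\bar p+\bar q,\qquad z=\bar p+\alpha\bar q. \tag{7}$$
From (5), (6) and $pq=\bar p+\bar q$ we find
$$\begin{aligned}
c_0&:=p^3+\bar p^3=\alpha^2\beta-3\alpha-2, &\qquad c_1&:=p^2q+\bar p^2\bar q=\alpha\beta+2\alpha+1,\\
c_3&:=q^3+\bar q^3=\alpha\beta^2-3\beta-2, & c_2&:=pq^2+\bar p\bar q^2=\alpha\beta+2\beta+1.
\end{aligned}$$
Multiplying out (7) gives
$$\begin{aligned}
z\bar z&=p\bar p+\alpha(p\bar q+\bar pq)+\alpha^2q\bar q,\\
yz+\bar y\bar z&=2p\bar p+(\alpha+1)(p\bar q+\bar pq)+2\alpha q\bar q,\\
y^3+\bar y^3&=c_0+3c_1+3c_2+c_3,\\
y^2\bar z+\bar y^2z&=c_0+(\alpha+2)c_1+(2\alpha+1)c_2+\alpha c_3,\\
y\bar z^2+\bar yz^2&=c_0+(2\alpha+1)c_1+(\alpha^2+2\alpha)c_2+\alpha^2c_3,\\
z^3+\bar z^3&=c_0+3\alpha c_1+3\alpha^2c_2+\alpha^3c_3.
\end{aligned}$$
Substituting (5) and the values of the $c_i$ gives the other six equations of $V_0$.

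**Step 2: $Y$ is a smooth irreducible surface, finite over the $(\alpha,\beta)$-plane.** The numbers $p,q$ are the roots of $t^2-yt+\bar y$, and $\bar p,\bar q$ are the roots of $t^2-\bar yt+y$. In turn, $y$ and $\bar y$ are roots of
$$t^6-(y^3+\bar y^3)t^3+(y\bar y)^3,$$
whose coefficients are polynomials in $\alpha,\beta$ by Step 1. So $(\alpha,\beta):Y\to\mathbb C^2$ is finite, and hence so is $\Psi$.

The set $Y$ is nonempty and is defined by two equations in $\mathbb C^4$. Each of its components therefore has dimension at least two, and by finiteness maps onto $\mathbb C^2$. In particular, each component meets $\{\alpha\ne0\}$. The equations of $Y$ are linear in $q,\bar q$ with determinant $\pm\alpha$, so this part of $Y$ is a graph over the open set $p\bar p\neq1$ of the $(p,\bar p)$-plane. Thus $Y$ is an irreducible surface.

The gradients of the two equations are $(1,1,-\bar q,-\bar p)$ and $(-q,-p,1,1)$. They are proportional only if $p=q$, $\bar p=\bar q$ and $p\bar p=1$. The last equation of (5) would then read $2=-1$. So $Y$ is smooth.

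**Step 3: $\Psi(Y)=V_0$.** To a point of $\mathbb C^8$ attach the linear forms $F=ys+\bar zt$ and $\bar F=\bar ys+zt$ in $\mathbb C[s,t]$. Up to factors of $3$, the left sides of the seven equations of $V_0$ are exactly the coefficients of
$$F\bar F\qquad\text{and}\qquad F^3+\bar F^3.$$
These two polynomials determine the unordered pair $\{F^3,\bar F^3\}$. They therefore determine $(F,\bar F)$ up to exchanging the two forms and up to $(F,\bar F)\mapsto(\omega F,\omega^{-1}\bar F)$ with $\omega\in\mu_3$. This also holds if one of the forms is zero.

By (7), both operations are induced by symmetries of $Y$, namely the exchange of bars and
$$(p,q,\bar p,\bar q)\mapsto(\omega p,\omega q,\omega^{-1}\bar p,\omega^{-1}\bar q).$$
By Step 2, $\Psi(Y)$ meets every fibre of $(\alpha,\beta):V_0\to\mathbb C^2$. Hence it contains every fibre.

**Step 4: the singular points.** By (6), $y^2=p^2+2(\bar p+\bar q)+q^2=z+\bar q+\beta\bar p$. With (7), this gives
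$$\bar z-y=(\alpha-1)q,\qquad y^2-z-\bar y=(\beta-1)\bar p, \tag{8}$$
and the barred versions hold too. Since $p+q=y$ and $\bar p+\bar q=\bar y$, the map $\Psi$ has a regular inverse wherever $\alpha\ne1$ or $\beta\ne1$.

If $\alpha=\beta=1$, then $\bar z=y$, $z=\bar y$, $y^2=2\bar y$ and $y\bar y=4$. This gives the three points $\mu_3\cdot(2,2,2,2,1,1,1,1)$. Over $(2,2,2,2,1,1,1,1)$ we have $p+q=pq=p\bar p=q\bar q=2$, so there are exactly two preimages:
$$(p,q,\bar p,\bar q)=(1\pm i,\ 1\mp i,\ 1\mp i,\ 1\pm i).$$
The other two points follow by the $\mu_3$-symmetry. This completes the proof of Theorem 2. ∎

By Lemma 3, $V_0$ is an irreducible surface whose singular locus consists of exactly these three points.

## 5. The case $\alpha\ne\bar\alpha$ or $\beta\ne\bar\beta$

Consider the following conditions on a pair $k,b\in\mathrm{SL}(3,\mathbb C)$:
$$\operatorname{tr}k^{\pm1}=0,\qquad \operatorname{tr}b^{\pm1}=1,\qquad \operatorname{tr}(k^{-1}b)^{\pm1}=0. \tag{$*$}$$
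The first two say that $k$ has the three cube roots of unity as eigenvalues and that $b$ has eigenvalues $1,i,-i$. They imply $k^3=b^4=1$, and then relation (2) reads
$$kb^{-1}k=bk^{-1}b,\qquad\text{equivalently}\qquad (k^{-1}b)^3=1. \tag{9}$$
The third condition implies (9). So every pair satisfying $(*)$ defines a representation of $\Gamma$.

**Lemma 5.** *Every representation with $\alpha\ne\bar\alpha$ satisfies $(*)$.*

*Proof.* For $f\in\mathbb C[k]$ and $g\in\mathbb C[b]$, put
$$D(f,g)=\operatorname{tr}(kgfb)-\operatorname{tr}(fgkb).$$
This bilinear form vanishes if $f\in\{1,k\}$ or $g\in\{1,b\}$. By Cayley–Hamilton,
$$d:=D(k^2,b^2)=D(k^{-1},b^{-1})=\bar\alpha-\alpha\ne0.$$
Multiply (2) by $k^mb-bk^m$ and take traces:
$$D(k^{m+1},b^3)=\operatorname{tr}(k^mb^2k^2b)-\operatorname{tr}(k^2b^2k^mb).$$
Reduce the cubes by Cayley–Hamilton. For $m=1$ the equation says $(\operatorname{tr}b)\,d=d$. For $m=2$ it says $(\operatorname{tr}k)(\operatorname{tr}b)\,d=0$. Hence $\operatorname{tr}b=1$ and $\operatorname{tr}k=0$.

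The pair $(k^{-1},b^{-1})$ also satisfies (2) and has the same commutator traces. So $\operatorname{tr}b^{-1}=1$ and $\operatorname{tr}k^{-1}=0$, and (9) holds. The matrix $k^{-1}b$ is not scalar, because $k$ and $b$ do not commute. It has order three and determinant one, so its eigenvalues are the three distinct cube roots of unity. ∎

**Lemma 6.** *The characters of the representations satisfying $(*)$ are exactly the points of $V_2$.*

*Proof.* Assume $(*)$. Then $\beta=\bar\beta=1$. Cayley–Hamilton for $S$ gives
$$z=\operatorname{tr}S^2b=y\operatorname{tr}T-\bar y\operatorname{tr}b+\operatorname{tr}k^{-1}=y^2-\bar y,$$
and likewise $\bar z=\bar y^2-y$.

The matrix $E=b+b^{-1}=1+b^2$ has rank one and satisfies $bE=Eb=E$. Put $\langle g\rangle=\operatorname{tr}Eg$. Then $\langle bg\rangle=\langle gb\rangle=\langle g\rangle$, and
$$\langle g\rangle\langle g'\rangle=\operatorname{tr}EgEg'=\langle gbg'\rangle+\langle gb^{-1}g'\rangle=\langle gg'\rangle+\langle gb^2g'\rangle. \tag{10}$$
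By $(*)$ we have $\langle1\rangle=2$, $\langle k\rangle=y$ and $\langle k^{-1}\rangle=\bar y$. By (9) and its inverse $b^{-1}kb^{-1}=k^{-1}bk^{-1}$,
$$\begin{aligned}\langle kbk^{-1}\rangle&=\alpha+\operatorname{tr}(bk^{-1}b\cdot k)=\alpha+1,\\ \langle kb^{-1}k^{-1}\rangle&=\bar\alpha+\operatorname{tr}(b^{-1}kb^{-1}\cdot k^{-1})=\bar\alpha+1.\end{aligned}$$
Applying (10) to $\langle k\rangle\langle k^{-1}\rangle$ gives
$$y\bar y=\alpha+\bar\alpha+2\qquad\text{and}\qquad\langle kb^2k^{-1}\rangle=y\bar y-2.$$

Let $u=kbkbk$. By (10) and (9), $y^2=\langle kbk\rangle+\bar y$, and then
$$(y^2-\bar y)\,y=\langle kbk\rangle\langle k\rangle=\langle u\rangle+\langle kb^2k^{-1}\rangle.$$
So $\langle u\rangle=y^3-2y\bar y+2$. Replacing $(k,b)$ by $(k^{-1},b^{-1})$ gives $\langle u^{-1}\rangle=\bar y^3-2y\bar y+2$. One more use of (10) and (9) yields
$$\begin{aligned}(\alpha+1)(\bar\alpha+1)&=\langle k\,(bk^{-1}b)\,kb^{-1}k^{-1}\rangle+\langle kbk^{-1}\,(b^{-1}kb^{-1})\,k^{-1}\rangle\\&=\langle u^{-1}\rangle+\langle u\rangle=y^3+\bar y^3-4y\bar y+4.\end{aligned}$$
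Since $y\bar y=\alpha+\bar\alpha+2$, this is the remaining equation of $V_2$.

Conversely, take a point of $V_2$. By (B), there is a pair $(k,b)$ satisfying $(*)$ with the prescribed values of $y=\operatorname{tr}bk$ and $\bar y=\operatorname{tr}(bk)^{-1}$. The equations of $V_2$ determine all the other coordinates, up to exchanging $\alpha$ and $\bar\alpha$. Transposing both $k$ and $b$ performs this exchange and preserves $(*)$, $y$ and $\bar y$. ∎

**The geometry of $V_2$.** Eliminating $\bar\alpha,z,\bar z$ identifies $V_2$ with the cubic surface
$$G=y^3+\bar y^3-(\alpha+5)y\bar y+\alpha^2+2\alpha+5=0.$$
The polynomial $G$ is monic and quadratic in $\alpha$. Its discriminant is not a square, since it has degree three when $\bar y=0$. So $G$ is irreducible. Its critical points are given by
$$y\bar y=2\alpha+2,\qquad 3y^2=(\alpha+5)\bar y,\qquad 3\bar y^2=(\alpha+5)y.$$
At such a point $3G=(\alpha-1)(\alpha-5)$. A singular point therefore has $\alpha\in\{1,5\}$, so $y\bar y\ne0$. The product of the last two equations then gives $18(\alpha+1)=(\alpha+5)^2$, which excludes $\alpha=5$. For $\alpha=1$ the solutions are $y\bar y=4$, $y^3=8$. Hence the singular locus of $V_2$ is $\mu_3\cdot(2,2,2,2,1,1,1,1)$.

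**From $V_2$ to $V_1$.** The group $\Gamma$ has the Wirtinger presentation
$$S'=STS^{-1},\qquad T'=TST^{-1},\qquad T=S'^{-1}T'S',\qquad S=T'^{-1}S'T'.$$
Indeed, the first two relations define $S'$ and $T'$, the third is the defining relation of $\Gamma$, and the fourth follows by exchanging $S$ and $T$. The substitution
$$h:(S,T,S',T')\mapsto(S'^{-1},T'^{-1},T^{-1},S^{-1})$$
permutes the four relations, and its square exchanges $S$ and $T$. So $h$ is an automorphism of $\Gamma$. Writing $\sim$ for conjugacy, we have $h(S)\sim S^{-1}$ and
$$h([S,T])=S'^{-1}S=ST^{-1},\qquad h(S^{-1}T)\sim T'^{-1}S'=ST'^{-1}=[S,T]. \tag{11}$$
Also
$$h(ST)^{-1}\sim S'T'=T'S=TSb^{-1}\sim kb^2k\sim bk^2b.$$
In a representation satisfying $(*)$, the last element equals $kb^{-1}k$ by (9), and this is conjugate to $k^{-1}b^{-1}=S^{-1}$.

So for $\chi\in V_2$, the character $\chi\circ h$ has coordinates
$$(\bar y,\ y,\ y,\ \bar y,\ 1,\ 1,\ \alpha,\ \bar\alpha).$$
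Comparing equations shows that this formula is an isomorphism $V_2\to V_1$, and it preserves the set $\mu_3\cdot(2,2,2,2,1,1,1,1)$. Thus $V_1$ is an irreducible surface in $X$ with that singular locus.

Finally, write any character with $\beta\ne\bar\beta$ as $\chi\circ h$. By (11), $\chi$ has $\alpha\neq\bar\alpha$. Lemmas 5 and 6 give $\chi\in V_2$, so $\chi\circ h\in V_1$. We have proved:

> **(II)** $V_1\cup V_2\subset X$, and $V_1\cup V_2$ contains every character with $\alpha\ne\bar\alpha$ or $\beta\ne\bar\beta$.

## 6. Reducible characters

In a totally reducible representation, $S=T$ is an arbitrary diagonal matrix of determinant one. Since $\operatorname{tr}S^2=y^2-2\bar y$, these characters form exactly $X_{\rm TR}\cong\mathbb C^2$.

**The parametrization of $X_{\rm PR}$.** Because $S$ and $T$ are conjugate in $\Gamma$, a partially reducible representation has the form
$$S=cA\oplus c^{-2},\qquad T=cB\oplus c^{-2}, \tag{12}$$
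where $c\in\mathbb C^*$, and $A\ne B$ are matrices in $\mathrm{SL}(2,\mathbb C)$ with the same trace $\tau$.

For any $A,B\in\mathrm{SL}(2,\mathbb C)$ of trace $\tau$, put $x_1=\operatorname{tr}AB-1$ and $x_2=\operatorname{tr}A^{-1}B$. By (C),
$$\tau^2=x_1+x_2+1,\qquad \operatorname{tr}[A,B]=2x_1+x_2-x_1x_2.$$
Cayley–Hamilton in dimension two gives
$$BA^{-1}B=x_2B-A,\qquad ABA=(x_1+1)A+B-\tau,\qquad A^3=(\tau^2-1)A-\tau,$$
and the same with $A,B$ exchanged. Hence
$$ABA^{-1}BA-BAB^{-1}AB=(x_1x_2-x_1-x_2)(A-B).$$
So (12) satisfies (1) if and only if $A=B$ or $(x_1-1)(x_2-1)=1$. In the latter case
$$x_2=\frac{x_1}{x_1-1},\qquad \tau^2=\frac{x_1^2+x_1-1}{x_1-1},\qquad \operatorname{tr}[A,B]=x_1.$$
With $v=c\tau$ and $w=c^2$, the point $(v,w,x_1)$ then lies in $\mathcal P$, and the character of (12) is $\Phi(v,w,x_1)$.

By (C), every point of $\mathcal P$ arises from some $c,A,B$. If $x_1\ne2$, the pair $A,B$ is irreducible, since $\operatorname{tr}[A,B]\neq2$. So partially reducible characters are dense in $X_{\rm PR}$, and we have proved:

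> **(III)** The set of reducible characters is $X_{\rm TR}\cup X_{\rm PR}$.

**The geometry of $X_{\rm PR}$.** The surface $\mathcal P$ is smooth and irreducible, because the roots of $x_1^2+x_1-1$ are simple. The map $\Phi$ is finite. Indeed, $x_1=\alpha-1$ and $1/(x_1-1)=\beta-2$; the numbers $w^{\mp1}$ are eigenvalues of $S^{\pm1}$, hence integral over $\mathbb C[y,\bar y]$; and $v=y-1/w$.

From $v^2=w(x_1+x_2+1)$ we get
$$y^2-2\bar y-z=v^2-(\alpha+2)w=(\beta-3)w.$$
So $\Phi$ has a regular inverse where $\beta\ne3$. By Lemma 3, $X_{\rm PR}$ is a closed irreducible surface, smooth where $\beta\ne3$.

The locus $\beta=3$ in $\mathcal P$ is the curve $x_1=2$, $w=v^2/5$. At a point of this curve, a tangent vector killed by $d\Phi$ has $dx_1=0$, so it is tangent to the curve. Along the curve,
$$\frac{dy}{dv}=1-\frac{10}{v^3},\qquad \frac{d\bar y}{dv}=\frac{2v}5-\frac5{v^2}.$$
These never vanish together, so $d\Phi$ is injective.

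It remains to find the points with more than one preimage. Let $\theta$ satisfy $\theta+\theta^{-1}=3$. The equation $v^2=5w$ says that after the eigenvalue $1/w$ is removed from the spectrum of $S$, the remaining two eigenvalues have ratio $\theta^{\pm1}$. Two distinct preimages of one point have the same spectrum but different values of $1/w$. Both values then have ratio $\theta^{\pm1}$ to the third eigenvalue, so the spectrum is
$$\{\omega\theta^{-1},\ \omega,\ \omega\theta\},\qquad \omega^3=1.$$
Conversely, for this spectrum both choices $1/w=\omega\theta^{\pm1}$ give the point $\omega\cdot(4,4,8,8,3,3,3,3)$, since $3\theta^{\mp1}+\theta^{\pm2}=8$. By Lemma 3, these three points form the singular locus of $X_{\rm PR}$.

## 7. End of the proof of Theorem 1

By (I), (II), (III) and the equality $\Psi(Y)=V_0$,
$$X=X_{\rm TR}\cup X_{\rm PR}\cup V_0\cup V_1\cup V_2.$$
We have shown that each of the five sets is a closed irreducible surface with the stated singular locus. They are distinct, because their projections to $(\alpha,\bar\alpha,\beta,\bar\beta)$-space are a point, a curve and three different planes. Hence they are the irreducible components of $X$.

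By (III), the reducible characters form a proper closed subset of each $V_i$, so irreducible characters are dense in each $V_i$. Finally, the symmetric square of the hyperbolic holonomy is irreducible and self-dual, so its character lies in $V_0$ by (I). Thus $V_0$ is the distinguished component. ∎
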